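\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\val}{\mathit{val}}
\newcommand{\eps}{\varepsilon}
\newcommand{\PT}{\mathbf{P}}
\newcommand{\NPco}{\mathbf{NP}\cap\textbf{co-NP}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}

\title{Almost-Sure, Limit-Sure and Quantitative Reachability\\ in Stochastic BPA Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study reachability in stochastic games played on the configurations of
stateless pushdown automata. Br\'azdil, Bro\v{z}ek, Ku\v{c}era and
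Obdr\v{z}\'alek placed the almost-sure problem in $\NPco$ and left open the
value-one problem and the quantitative problem. We show that the
configurations of value one form an effectively regular set. Both this set
and the almost-sure winning region are computable in polynomial time, by a
reduction to the recently solved fixed-point problem for
$\ell_\infty$-contractions. In contrast, the quantitative problem is
undecidable for every rational threshold strictly between $0$ and $1$, even
with a single player. Finally, we show that the value can nevertheless be
approximated to any precision.
\end{abstract}

\section{Introduction}

A stochastic game is played on a directed graph whose vertices are divided
among a maximizing player~$\Box$, a minimizing player~$\Diamond$, and chance.
In a reachability game, $\Box$ wants the play to visit a set $T$ of target
vertices. Every vertex has a \emph{value}, the supremum of the probabilities
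of visiting $T$ that $\Box$ can guarantee. The \emph{almost-sure} problem asks
whether $\Box$ can guarantee probability one. The \emph{limit-sure} problem
asks whether the value is one. The \emph{quantitative} problem asks whether
$\Box$ can guarantee a probability ${>}\varrho$, or ${\geq}\varrho$, for a
rational $\varrho$. The first two problems coincide on finite graphs, but not
on infinite ones, where $\Box$ may have no optimal strategy.

For games generated by pushdown automata, Etessami and Yannakakis \cite{EY}
proved that even approximating the value is impossible. They also showed that
much can be done for automata with one control state, known as \emph{BPA} or
as 1-exit recursive state machines, if the objective is \emph{termination},
that is, emptying the stack. Quantitative termination is then decidable in
polynomial space. Qualitative termination is in $\NPco$, is at least as hard
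as solving finite simple stochastic games, and is in $\PT$ for one player.

General reachability in BPA has been harder to analyze. The almost-sure
problem was shown to be in $\PT$ for one player by Br\'azdil, Bro\v{z}ek,
Forejt and Ku\v{c}era \cite{BBFK}, and in $\NPco$ for two players by
Br\'azdil, Bro\v{z}ek, Ku\v{c}era and Obdr\v{z}\'alek \cite{BBKO}. The latter
paper ends by asking about the limit-sure and the quantitative problem.
Reachability was later analyzed for branching processes, where all symbols are
rewritten in parallel \cite{ESY,EMSY}. Those results do not transfer to BPA,
and both papers record that limit-sure reachability for BPA is not known to be
decidable even with one player.

For finite games there has been very recent progress. Soleymani and Farina
\cite{SF} find approximate fixed points of $\ell_\infty$-contractions in
quasipolynomial time, and Fearnley \cite{Fe}, crediting the method to OpenAI,
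presents a polynomial-time algorithm. Simple stochastic games are a special
case of that problem.

\textbf{Our contribution:} We lower the bound of \cite{BBKO} and answer both
of its closing questions.
\begin{itemize}
\item Almost-sure reachability in stochastic BPA games is $\PT$-complete
  (Theorem~\ref{thm-as}). The new step is a reduction of qualitative
  termination to the contraction problem.
\item Limit-sure reachability is decidable, and also $\PT$-complete. The
  configurations of value one form an effectively regular set
  (Theorem~\ref{thm-ls}).
\item The value of every configuration can be approximated to any given
  precision (Theorem~\ref{thm-approx}).
\item Quantitative reachability is undecidable for each rational
  $\varrho\in(0,1)$ and both kinds of constraint, already with one player
  (Theorem~\ref{thm-undec}).
\end{itemize}
The preprint \cite{Fe} is used only for the polynomial bounds with two
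players. Without it, our proofs put limit-sure reachability in $\NPco$, and in
$\PT$ for one player.

Several ingredients have precedents. Logarithmic coordinates for monotone
homogeneous maps are a standard tool, used for entropy games in \cite{AGGG}.
Replacing a boundedness condition on a counter by a parity condition comes
from the theory of cost games \cite{CL}. Inductive upper bounds for
probabilistic pushdown automata are studied in \cite{WK}, and lowering an
upper bound on a set where the play can stall is the ``deflation'' of
\cite{KKKW}. Our undecidability proof uses the classical multiplication
formula for Bernoulli functions \cite{Mi}.

Section~\ref{sec-fun} introduces the functional equations on which the later
sections rely. The four results follow in
Sections~\ref{sec-as}--\ref{sec-undec}, and the three longest proofs are
collected in Section~\ref{sec-proofs}.

\section{Basic Definitions}

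\begin{definition}
A \emph{stochastic BPA game} $\Delta$ consists of a finite alphabet
$\Gamma=\Gamma_\Box\uplus\Gamma_\Diamond\uplus\Gamma_\bigcirc$ and finitely
many rules $X\to\alpha$ with $X\in\Gamma$ and $\alpha\in\Gamma^*$, at least
one for each $X$. The rules of each $X\in\Gamma_\bigcirc$ carry positive
rational probabilities with sum one.
\end{definition}

A \emph{configuration} is a word over $\Gamma$. From $X\beta$ the play moves
to $\alpha\beta$, where the rule $X\to\alpha$ is chosen by the owner of $X$ or
at random. The empty word $\eps$ is absorbing. Strategies may use the history
and may randomize. For a regular set $T$ of configurations, given by a
deterministic automaton reading the stack bottom-up, put
$\val(\alpha)=\sup_\sigma\inf_\pi\mathcal{P}^{\sigma,\pi}_\alpha(\text{visit }T)$.
This function is the least solution of the Bellman equations on
configurations \cite[proof of Theorem~3.1]{BBKO}. We write $[T]^{=1}_\Box$ for
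the set of configurations from which $\Box$ can visit $T$ almost surely.

By simulating the automaton in the stack symbols and adding auxiliary symbols
(see \cite[Sections~4 and~6]{BBKO}), we may assume in polynomial time that
$T=\Gamma_T\Gamma^*$ for some $\Gamma_T\subseteq\Gamma$, and that each symbol
$X$ is of exactly one of these kinds:
\begin{itemize}
\item a \emph{target} symbol, $X\in\Gamma_T$, with the only rule $X\to X$;
\item a \emph{pop} symbol, with the only rule $X\to\eps$;
\item a \emph{push} symbol, with the only rule $X\to YZ$;
\item a $\Box$-, $\Diamond$- or $\bigcirc$-symbol, whose rules have the form
  $X\to Y$. A $\bigcirc$-symbol has at most two rules, with probabilities
  $p_{XY}$.
\end{itemize}
The first three kinds involve no choice, so they need not belong to a player.
The \emph{successors} of $X$ are the symbols on the right-hand sides of its
rules. We use the following two results.

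\begin{theorem}[\cite{EY}]\label{thm-EY}
In a game without target symbols, the values $\tau_X$ of reaching $\eps$ from
$X$ form the least solution in $[0,1]^\Gamma$ of the \emph{termination
equations}: $\tau_X$ equals $1$, $\tau_Y\tau_Z$, $\max_Y\tau_Y$,
$\min_Y\tau_Y$, or $\sum_Yp_{XY}\tau_Y$ for a pop, push, $\Box$-,
$\Diamond$-, or $\bigcirc$-symbol, respectively. Both players have optimal
strategies. \emph{Qualitative termination}, the problem whether $\tau_X=1$, is
in $\NPco$, and in $\PT$ if one player has no symbols.
\end{theorem}

\begin{theorem}[{\cite[Theorem~4.1]{Fe}}]\label{thm-Fe}
Given oracle access to a $(1-\beta)$-contraction $g:[0,1]^d\to[0,1]^d$ in the
$\ell_\infty$-norm, a point $x$ with $\|g(x)-x\|_\infty\leq\delta$ can be found
with polynomially many queries and in polynomial time. Here $\beta$ and
$\delta$ are given in binary.
\end{theorem}

We apply Theorem~\ref{thm-Fe} only to maps that can be evaluated exactly, in
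polynomial time, at rational points.

\section{The Value Functions of Stochastic BPA Games}\label{sec-fun}

We show that $\val(X\alpha)$ depends on $\alpha$ only through $\val(\alpha)$.
For a tuple $u=(u_X)_{X\in\Gamma}$ of nondecreasing functions
$[0,1]\to[0,1]$, define
\[
F(u)_X(y)=\begin{cases}
1&\text{for a target symbol,}\\
y&\text{for a pop symbol,}\\
u_Y(u_Z(y))&\text{for a push symbol with }X\to YZ,\\
\max_Yu_Y(y),\ \min_Yu_Y(y),\ \sum_Yp_{XY}u_Y(y)
 &\text{for a $\Box$-, $\Diamond$-, $\bigcirc$-symbol,}
\end{cases}
\]
where $Y$ ranges over the successors in the last line. The operator $F$ is
monotone. We call $u$ a \emph{supersolution} if $F(u)\leq u$. For
$\alpha=X_1\cdots X_n$ we write $u_\alpha=u_{X_1}\circ\dots\circ u_{X_n}$.

Let $\cL$ be the class of nondecreasing $\varphi:[0,1]\to[0,1]$ such that
\[
\varphi(sy)\geq s\varphi(y)\quad\text{and}\quad
\varphi(1-s+sy)\leq1-s+s\varphi(y)\qquad\text{for all }s,y\in[0,1].
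\]
It contains $r+sy$ whenever $r,s\geq0$ and $r+s\leq1$. It is closed under
suprema, infima, convex combinations and composition. Hence $F$ preserves
$\cL^\Gamma$.

\begin{lemma}\label{lem-L}
Every $\varphi\in\cL$ has the following properties.
\begin{enumerate}
\item[(L1)] $\varphi$ is $1$-Lipschitz. Thus $\varphi(y)-y$ is nonincreasing,
  and the fixed points of $\varphi$ form a nonempty closed interval.
\item[(L2)] If $x<y$ and $\varphi(y)-\varphi(x)=y-x$, then $\varphi$ is the
  identity on $[x,y]$.
\item[(L3)] If $\varphi(0)<1$, then $\varphi(y)<1$ for all $y<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $x<y$, the choices $s=x/y$ and $s=(1-y)/(1-x)$ give
\begin{equation}\label{eq-slope}
\frac{\varphi(y)-\varphi(x)}{y-x}\leq
\min\Bigl\{\frac{\varphi(y)}{y},\frac{1-\varphi(x)}{1-x}\Bigr\}.
\end{equation}
Suppose the left side is at least $1$. Then $\varphi(y)\geq y$ and
$\varphi(x)\leq x$. As $\varphi(x)\geq(x/y)\varphi(y)\geq x$, we get
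$\varphi(x)=x$, and then $\varphi(y)=y$ by \eqref{eq-slope}. This proves (L1)
and (L2). For (L3), take $x=0$ in \eqref{eq-slope}.
\end{proof}

\begin{proposition}\label{prop-f}
The tuples $F^n(0)$ increase uniformly to a fixed point $f\in\cL^\Gamma$ of
$F$, which is the least supersolution. For every configuration $\alpha$ we
have $\val(\alpha)=f_\alpha(0)$.
\end{proposition}
\begin{proof}
The iterates increase, lie in $\cL^\Gamma$, and stay below every
supersolution. By (L1) they converge uniformly, and $F$ is continuous on
$\cL^\Gamma$. So their limit $f$ is a fixed point. The function
$\alpha\mapsto f_\alpha(0)$ solves the Bellman equations, whence
$\val(\alpha)\leq f_\alpha(0)$. Conversely,
$\val(X\beta)\geq F^n(0)_X(\val(\beta))$ for all $X$ and $\beta$, by induction
on $n$ and the Bellman equations. For a push symbol, the induction hypothesis
is applied first to $Y(Z\beta)$ and then to $Z\beta$. Hence
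$\val(X\beta)\geq f_X(\val(\beta))$, and so $\val(\alpha)\geq f_\alpha(0)$.
\end{proof}

Our upper bounds on $f$ are obtained by lowering a supersolution on initial
segments of $[0,1]$.

\begin{lemma}\label{lem-patch}
Let $u$ be a supersolution and $U\subseteq\Gamma$. For $X\in U$, let
$z_X\in[0,1]$ and let $c_X:[0,1]\to[0,1]$ be nondecreasing. Put
$u'_X(y)=\min\{u_X(y),c_X(y)\}$ if $X\in U$ and $y\leq z_X$, and
$u'_X(y)=u_X(y)$ otherwise. If $F(u')_X\leq c_X$ on $[0,z_X]$ for all
$X\in U$, then $u'$ is a supersolution.
\end{lemma}
\begin{proof}
Each $u'_X$ is nondecreasing, and $F(u')\leq F(u)\leq u$.
\end{proof}

If all $c_X$ equal a constant $v$, we call $u'$ the \emph{cap} of $u$ at
\emph{level} $v$ with \emph{thresholds} $z_X$. For a cap it suffices to check
that $F(u')_X(z_X)\leq v$ for all $X\in U$.

A set $U\subseteq\Gamma\setminus\Gamma_T$ is \emph{closed} if it contains all
successors of its push symbols and $\bigcirc$-symbols, and some successor of
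each of its $\Box$- and $\Diamond$-symbols. Deleting the rules that leave $U$
gives a game over $U$, whose termination values we denote by $\tau^U_X$. A
\emph{$\Box$-exit} of $U$ is a successor $Y\notin U$ of a $\Box$-symbol of
$U$, and $\Diamond$-exits are defined in the same way.

\begin{lemma}\label{lem-closed}
Let $U$ be closed.
\begin{enumerate}
\item[(a)] Let $u$ be a supersolution and $0\leq v<b\leq1$, with
  $u_Y(b)\leq v$ for every $\Box$-exit $Y$. Then Lemma~\ref{lem-patch} applies
  with $z_X=b$ and $c_X(y)=v+\tau^U_X\max\{0,y-v\}$.
\item[(b)] Let $a<1$, with $f_X(a)\geq a$ for all $X\in U$ and $f_Y(a)>a$ for
  every $\Diamond$-exit $Y$. If $\tau^U_X=1$ for all $X\in U$, then there is
  $a'>a$ with $f_X(a')\geq a'$ for all $X\in U$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Each $c_X$ maps $[0,b]$ into itself, and
$c_Y(c_Z(y))=v+\tau^U_Y\tau^U_Z\max\{0,y-v\}$. The $\Box$-exits contribute at
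most $v$. So the required inequalities follow from the termination equations.

(b) Choose $\xi>0$ with $a+\xi\leq1$ and $f_Y(a)\geq a+\xi$ for all
$\Diamond$-exits $Y$. For $X\in U$, let $s_X$ be the largest number in $[0,1]$
such that $f_X(a+e)\geq a+s_Xe$ for all $e\in[0,\xi]$. Since $f=F(f)$, the
vector $s$ satisfies the termination equations over $U$ with $\geq$ in place
of equality. For a push symbol this follows from
$f_Y(f_Z(a+e))\geq f_Y(a+s_Ze)\geq a+s_Ys_Ze$. For a $\Diamond$-symbol it
holds because the exits have value at least $a+\xi$. The other cases are
immediate. Hence $s\geq\tau^U=1$, and $a'=a+\xi$ works.
\end{proof}

\section{Computing the Region $[T]^{=1}_\Box$ in Polynomial Time}\label{sec-as}

The only expensive step in the algorithm of \cite{BBKO} is qualitative
termination, so we fix a game without target symbols. By the Knaster--Tarski
theorem, $1-\tau$ is the greatest $w\in[0,1]^\Gamma$ with $w\leq Q(w)$. Here
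$Q(w)_X$ equals $0$, $w_Y+w_Z-w_Yw_Z$, $\min_Yw_Y$, $\max_Yw_Y$, or
$\sum_Yp_{XY}w_Y$ for a pop, push, $\Box$-, $\Diamond$-, or
$\bigcirc$-symbol.

For $\gamma\in(0,1)$, define $G$ like $Q$, but with the push clause
\[
w_Y+w_Z-\gamma\min\{w_Y,w_Z\}
=\max\{w_Y+(1-\gamma)w_Z,\ (1-\gamma)w_Y+w_Z\}.
\]
The map $G$ is monotone and positively homogeneous on nonnegative vectors.

\begin{lemma}\label{lem-gap}
One can compute in polynomial time negative powers of two $\gamma$ and $\eta$
such that, for every $X$:
\begin{enumerate}
\item[(1)] if $\tau_X<1$, then some $w\in[0,1]^\Gamma$ has $w\leq G(w)$ and
  $w_X\geq\gamma$;
\item[(2)] if some $w\in[0,1]^\Gamma$ has $w\leq G(w)+\eta$ and
  $w_X\geq\gamma/2$, then $\tau_X<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use twice that a positive optimum of a linear program of size $s$ is at
least $2^{-\mathrm{poly}(s)}$.

(1) Let $S$ be the support of $1-\tau$. At each $\Diamond$-symbol fix a
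successor that maximizes $1-\tau$. With these choices, the conditions
$w\leq Q(w)$ at the symbols other than push symbols are linear. Add the
conditions $0\leq w\leq1$, $w=0$ outside $S$, and $w>0$ on $S$. For each push
symbol $X'\to YZ$ add $w_{X'}\leq w_Y+w_Z$, made strict if $Y,Z\in S$. The
vector $1-\tau$ solves this system. So some solution has slack at least
$\gamma=2^{-\mathrm{poly}(|\Delta|)}$ in every strict inequality, and this
solution satisfies $w\leq G(w)$.

(2) In each maximum occurring in $G$, fix an alternative that is maximal at
$w$, obtaining a map $G'\leq G$. Minimize $\eta'\geq0$ subject to
$w'\in[0,1]^\Gamma$, $w'\leq G'(w')+\eta'$ and $w'_X\geq\gamma/2$. This is a
linear program of polynomial size, with optimum at most $\eta$. For a suitable
$\eta=2^{-\mathrm{poly}(|\Delta|)}$ the optimum is therefore zero. Scale an
optimal $w'$ so that its entries are at most $\gamma$. Then
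$w'_Yw'_Z\leq\gamma\min\{w'_Y,w'_Z\}$, so $w'\leq G(w')\leq Q(w')$. Hence
$1-\tau_X\geq w'_X>0$.
\end{proof}

\begin{proposition}\label{prop-term}
Qualitative termination reduces in polynomial time to the problem of
Theorem~\ref{thm-Fe}.
\end{proposition}
\begin{proof}
Logarithms are to base two. Let $M=\log(2/\eta)$ and $\beta=\eta/(2M)$. For
$u\in[-M,0]^\Gamma$, let $H(u)$ be $\log G(2^u)$ with each coordinate clipped
to $[-M,0]$, where $\log0=-\infty$. Since $G$ is monotone and homogeneous, $H$
is monotone and nonexpansive in the $\ell_\infty$-norm. Let $u^*$ be the fixed
point of the contraction $(1-\beta)H$.

If $\tau_X<1$, take $w$ from Lemma~\ref{lem-gap}(1) and put
$u=\max\{\log w,-M\}$. Then $u\leq H(u)\leq(1-\beta)H(u)$. Iterating gives
$u\leq u^*$, so $u^*_X\geq\log\gamma$. On the other hand,
$u^*\leq H(u^*)+\beta M$. Thus $w^*=2^{u^*}$ satisfies
\[
w^*\leq G(w^*)+2^{-M}+\beta M=G(w^*)+\eta.
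\]
So if $\tau_X=1$, then $u^*_X<\log\gamma-1$ by Lemma~\ref{lem-gap}(2). It
therefore suffices to find $u^*$ within distance $1/4$.

It remains to make the map rational. Its irrational parts have the form
$u_Z+\varphi(u_Y-u_Z)$, where $\varphi(s)=\log(a2^s+b)$ with $a,b>0$ has slope
in $[0,1]$. Take a grid of mesh $\mu$ on $[-M,M]$. Replace $\varphi$ by the
piecewise linear function whose values on the grid are rational approximations
of $(1-\mu)\varphi(s)+\mu s/2$ with error at most $\mu^2/4$. Its slopes still
lie in $[0,1]$, and it differs from $\varphi$ by at most
$\mu\cdot\mathrm{poly}(|\Delta|)$. One evaluation needs only two grid values.
For a suitable $\mu=2^{-\mathrm{poly}(|\Delta|)}$ we obtain a nonexpansive map
$\tilde H$, exactly computable in polynomial time, with
$\|\tilde H-H\|_\infty\leq\beta/8$. Any $u$ with
$\|(1-\beta)\tilde H(u)-u\|_\infty\leq\beta/8$ is within $1/4$ of $u^*$.
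Finally, rescale the cube to $[0,1]^\Gamma$.
\end{proof}

\begin{theorem}\label{thm-as}
Qualitative termination is in $\PT$. Membership in $[T]^{=1}_\Box$ is
$\PT$-complete, and a finite automaton for $[T]^{=1}_\Box$ can be constructed
in polynomial time.
\end{theorem}
\begin{proof}
The first claim follows from Proposition~\ref{prop-term} and
Theorem~\ref{thm-Fe}. Procedure \texttt{Main} of \cite[Section~6]{BBKO}
computes the data of the automaton in linearly many rounds. Each round takes
polynomial time, apart from the qualitative termination queries that identify
its witnesses \cite[Definition~6.3 and Lemma~6.4]{BBKO}. Hardness holds because
alternating graph reachability is a special case.
\end{proof}

\section{Computing the Configurations of Value One}\label{sec-ls}

The following familiar example separates the limit-sure problem from the
almost-sure one.

\begin{example}
Let $X$ belong to $\Box$, with rules $X\to XZ$ and $X\to\eps$. Let $Z$ move to
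a target symbol or to $\eps$, each with probability $1/2$. Pushing $n$ copies
of $Z$ and then removing $X$ wins with probability $1-2^{-n}$. So $\val(X)=1$,
although $X\notin[T]^{=1}_\Box$.
\end{example}

Fix a game $\Delta$, and define
\[
\cA_0=\{X\mid f_X(0)<1\},\quad
\cA_1=\{X\mid f_X(y)\leq y\text{ for some }y<1\},\quad
\cA_2=\{X\mid f_X(1)<1\}.
\]
Clearly $\cA_2\subseteq\cA_1\subseteq\cA_0$.

\begin{proposition}\label{prop-reg}
We have $\val(\alpha)=1$ if and only if
$\alpha\in(\Gamma\setminus\cA_2)^*(\Gamma\setminus\cA_0)\Gamma^*$.
\end{proposition}
\begin{proof}
By (L3), $f_X(y)=1$ if and only if $X\notin\cA_0$, or $y=1$ and
$X\notin\cA_2$. Now use Proposition~\ref{prop-f} and induction on $|\alpha|$.
\end{proof}

We approximate $\cA_m$ from below by sets $A_2\subseteq A_1\subseteq A_0$.
They determine a finite game $\cH$ without chance, with positions
$(X,m)\in\Gamma\times\{0,1,2\}$. Informally, at $(X,m)$ player $\Diamond$
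claims that $f_X(y)\leq v$ for some level $v$ slightly below $1$. The argument
$y$ is safely below $v$ in \emph{mode} $m=0$, equal to $v$ in mode $1$, and
equal to $1$ in mode $2$.

\begin{definition}
If $X\in A_m$, then $\Diamond$ wins $\cH$ at $(X,m)$. Otherwise:
\begin{itemize}
\item At a target symbol, $\Box$ wins. At a pop symbol, $\Diamond$ wins if
  $m<2$, and $\Box$ wins if $m=2$.
\item At a $\Diamond$-symbol, $\Diamond$ picks a successor $Y$. At a $\Box$-
  or $\bigcirc$-symbol, $\Box$ picks it. The play moves to $(Y,m)$.
\item At a push symbol $X\to YZ$, player $\Diamond$ takes one of these options:
  \begin{enumerate}
  \item[(i)] move to $(Y,2)$;
  \item[(ii)] let $\Box$ choose between $(Y,1)$ and $(Z,m)$;
  \item[(iii)] move to $(Y,0)$, provided that $Z\in A_2$, or that $m=0$ and
    $Z\in A_0$. This move is a \emph{reset} if $Z\in A_2$, and an
    \emph{increment} if $Z\notin A_1$.
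  \end{enumerate}
\end{itemize}
Player $\Box$ wins an infinite play if it has infinitely many increments and
only finitely many resets. Otherwise $\Diamond$ wins.
\end{definition}

This is a parity game with three priorities. It is solvable in polynomial
time, and positional strategies suffice.

The procedure \texttt{Limit} starts with $A_0=A_1=A_2=\emptyset$. Whenever it
adds a symbol to $A_m$, it also adds it to the sets of smaller index. It
repeats the following steps until none of them changes anything, executing
Step~3 only when Steps~1 and~2 change nothing.
\begin{enumerate}
\item For $m\in\{0,2\}$, add to $A_m$ every $\bigcirc$-symbol with a successor
  in $A_m$.
\item Solve $\cH$. For every position $(X,m)$ won by $\Diamond$, add $X$ to
  $A_m$.
\item Let $U=A_1\setminus A_2$. Add to $A_2$ every $X\in U$ with $\tau^U_X<1$.
\end{enumerate}
The next proposition is proved in Section~\ref{sec-pf-ls}.

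\begin{proposition}\label{prop-limit}
The set $U$ in Step~3 is always closed, and \texttt{Limit} ends with
$A_m=\cA_m$ for $m=0,1,2$.
\end{proposition}

The sets can grow at most $3|\Gamma|$ times. So \texttt{Limit} runs in
polynomial time with an oracle for qualitative termination in subgames of
$\Delta$. Together with Proposition~\ref{prop-reg} and Theorems~\ref{thm-EY}
and~\ref{thm-as}, this gives the following.

\begin{theorem}\label{thm-ls}
The set $\{\alpha\mid\val(\alpha)=1\}$ is regular. An automaton for it can be
constructed in polynomial time, and deciding whether $\val(\alpha)=1$ is
$\PT$-complete. Independently of Theorem~\ref{thm-Fe}, the problem is in
$\NPco$, and in $\PT$ if one player has no symbols.
\end{theorem}

\section{Approximating the Value}\label{sec-approx}

Fix a game $\Delta$. The rational numbers $F^n(0)_\alpha(0)$ converge to
$\val(\alpha)$ from below, so the task is to produce upper bounds. Rounding
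values up to a finite grid does not work.

\begin{example}
Let $X\to XX$ have probability $2/3$ and $X\to\eps$ probability $1/3$. Then
$f_X(y)=y/2$. For a supersolution $u$, the numbers $a_n=u_{X^n}(1)$ satisfy
$a_n-a_{n+1}\geq(a_{n-1}-a_n)/2$. Hence $u_X(1)=1$ whenever $u_X$ takes only
finitely many values.
\end{example}

\begin{definition}
A \emph{certificate} is a supersolution whose components are semialgebraic,
with real coefficients allowed. They need not be continuous. We write $h$ for
the pointwise infimum of all certificates.
\end{definition}

The constant $1$ is a certificate, and $f\leq h$. The minimum of two
certificates is a certificate. So finitely many bounds, each achieved by some
certificate, are achieved by a single one.

\begin{lemma}\label{lem-h}
We have $h\in\cL^\Gamma$ and $F(h)=h$. Moreover, $h$ is a uniform limit of
certificates in $\cL^\Gamma$.
\end{lemma}
\begin{proof}
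For $x,c\in[0,1]$, there is a greatest $e_{x,c}\in\cL$ whose value at $x$ is
at most $c$. If $c=1$, it is the constant $1$. Otherwise it is the maximum of
the constant $c$ and the line joining $(x,c)$ to $(0,0)$ if $c<x$, or to
$(1,1)$ if $c\geq x$. For a certificate $u$, the function
$\tilde u_X=\inf_xe_{x,u_X(x)}$ is semialgebraic, and it is the greatest
member of $\cL$ below $u_X$. As $F(\tilde u)\in\cL^\Gamma$ and
$F(\tilde u)\leq F(u)\leq u$, we get $F(\tilde u)\leq\tilde u$.

Thus $h$ is the infimum of the certificates in $\cL^\Gamma$, and
$h\in\cL^\Gamma$. These certificates are $1$-Lipschitz and closed under
minima, so they approximate $h$ uniformly. If $u$ is a certificate then so is
$F(u)$, whence $h\leq F(u)\leq u$. Letting $u$ tend to $h$ gives $F(h)=h$.
\end{proof}

\begin{proposition}\label{prop-hf}
For every configuration $\alpha$ we have $h_\alpha(0)=f_\alpha(0)$.
\end{proposition}

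The proof is in Section~\ref{sec-pf-approx}. It looks at a point where $h$
exceeds $f$ the most, and shows that a certificate could be lowered there.

\begin{theorem}\label{thm-approx}
There is an algorithm which, given a stochastic BPA game, a regular target
set, a configuration $\alpha$ and a rational $\delta>0$, computes a rational
number within $\delta$ of $\val(\alpha)$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem-h} and Propositions~\ref{prop-f} and~\ref{prop-hf},
$\val(\alpha)$ is the infimum of $u_\alpha(0)$ over all certificates $u$.
Enumerate all pairs consisting of a number $n$ and a tuple of formulas, with
parameters, over the ordered field of reals. For each pair, decide by Tarski's
procedure \cite{Ta} whether some values of the parameters make the formulas
define a supersolution $u$ with $u_\alpha(0)<F^n(0)_\alpha(0)+\delta$. Some
pair passes this test, and then $F^n(0)_\alpha(0)$ is a correct output.
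\end{proof}

\section{The Undecidability of Quantitative Reachability}\label{sec-undec}

We reduce from Hilbert's tenth problem. The question whether an integer
polynomial $Q(x_1,\dots,x_k)$ has a zero in positive integers is
$\Sigma^0_1$-complete \cite{Ma}. In our game, $\Box$ chooses the times
$t_1<\dots<t_m$ at which $m$ marks are pushed, and is paid according to the
distances between the marks. The next proposition, proved in
Section~\ref{sec-pf-dio}, says that such payments can express $Q$.

\begin{proposition}\label{prop-dio}
From $Q$ one can compute a number $m$ and rational polynomials $P_{ije}$, for
$1\leq i<j\leq m$ and $1\leq e\leq12$, with the following property. For any
$p\in(0,1/2]$, put
\[
\Phi_{ij}(n)=\sum_{e=1}^{12}P_{ije}(n)p^{en},\qquad
\Pi(t)=\sum_{i<j}p^{t_j}\Phi_{ij}(t_j-t_i).
\]
Then $Q$ has a zero in positive integers if and only if $\Pi(t)>0$ for some
integers $1\leq t_1<\dots<t_m$.
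\end{proposition}

The stack will be a number written in base $B=2m+2$, with the most recent
digit first. The obstacle is that value functions are $1$-Lipschitz, so no
symbol can shift the deep digits back into view. We obtain the effect of such
a shift by averaging over contractions.

In this section, rules need not be in normal form, and all constructions are
effective. We use a target symbol $\top$ and a dead symbol $\bot$ with the
only rule $\bot\to\bot$. It is convenient to rescale the argument. Call
$G:[0,2]\to[0,1]$ \emph{realizable} if some symbol $X$ of a game with
$\Gamma_\Diamond=\emptyset$ has $f_X(y)=G(2y)$.

A random choice among $\top$, $\eps$ and $\bot$ realizes $r+sx/2$ for all
rational $r,s\geq0$ with $r+s\leq1$. We call this affine function
\emph{interior} if all three inequalities are strict. For a rational
nondecreasing affine map $\psi:[0,2]\to[0,2]$, let $[\psi]$ be a symbol
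realizing $\psi/2$. If $X$ realizes $G$, then the word $X[\psi]$ realizes
$G\circ\psi$. Realizable functions are also closed under maxima and rational
convex combinations.

Put $q=2B+1$. For bounded functions $G$ on $[0,2]$, define
\[
(SG)(x)=\frac1q\sum_{j=0}^{q-1}G\Bigl(\frac{Bx+j}{q}\Bigr).
\]
All arguments on the right lie in $[0,2]$. Let $\cC$ be the set of all $G$
such that $\ell+\delta G$ is realizable for some rational affine $\ell$ and
some rational $\delta>0$.

\begin{lemma}\label{lem-cone}
\begin{enumerate}
\item[(1)] $\cC$ contains every maximum of finitely many rational affine
  functions, and is closed under nonnegative rational linear combinations.
\item[(2)] If $G\in\cC$ and $\ell_0$ is interior, then $\ell_0+\delta G$ is
  realizable for all sufficiently small rational $\delta>0$.
\item[(3)] If $G\in\cC$ and $s\in[0,1)$ is rational, then
  $(I-sS)^{-1}G\in\cC$.
\end{enumerate}
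\end{lemma}
\begin{proof}
A small affine perturbation of an interior function is interior. Together with
maxima and convex combinations, this gives (1). Now let $X_0$ realize
$\ell+\delta_0G$. For (2), mix $X_0$, with weight $\lambda=\delta/\delta_0$,
with the function $(\ell_0-\lambda\ell)/(1-\lambda)$, which is interior for
small $\delta$. For (3), let a new symbol $X$ move to $X_0$ with probability
$1-s$, and to $X[x\mapsto(Bx+j)/q]$ with probability $s/q$ for each $j$. Then
$X$ realizes the unique bounded solution $G'$ of
$G'=(1-s)(\ell+\delta_0G)+sSG'$. It remains to note that $(I-sS)^{-1}\ell$ is
a rational affine function.
\end{proof}

\begin{lemma}\label{lem-shift}
Let $g$ be continuous and $1$-periodic, with mean $\bar g$ and Fourier
coefficients $\hat g(\nu)$. Suppose that $\nu^2\hat g(\nu)$, for $\nu\neq0$,
depends only on $\nu$ modulo $B$. Then
\[
(S^ng)(x)=\bar g+q^{-2n}\bigl(g(B^nx)-\bar g\bigr)\qquad\text{for all }n\geq0.
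\]
\end{lemma}
\begin{proof}
We may assume $\bar g=0$. The $\nu$-th Fourier coefficient of
$\frac1q\sum_jg((x+j)/q)$ is $\hat g(q\nu)$. This equals $q^{-2}\hat g(\nu)$
because $q\equiv1\pmod B$. So this average is $q^{-2}g(x)$. Since $B^nj$ runs
through all residues modulo $q$ together with $j$, the operator $S$ maps
$g(B^nx)$ to $q^{-2}g(B^{n+1}x)$.
\end{proof}

The lemma applies to every continuous $1$-periodic piecewise linear function
with breakpoints in $\frac1B\Z$, as one sees by differentiating twice. It also
applies to $\chi(Bx)$, where $\chi(x)=\{x\}(1-\{x\})$ and $\{x\}$ is the
fractional part, because $\hat\chi(\nu)=-1/(2\pi^2\nu^2)$.

\begin{proposition}\label{prop-game}
From $Q$ and a rational $\varrho\in(0,1)$ one can construct a game with
$\Gamma_\Diamond=\emptyset$ and a symbol $M_0$ such that
$\val(M_0)\geq\varrho$, with strict inequality if and only if $Q$ has a zero
in positive integers.
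\end{proposition}
\begin{proof}
For $0\leq j\leq m$, let $\psi_j(x)=(x+2j)/B$. This map prepends the digit
$2j$, and it sends $[0,1)$ into itself. Let
$\Lambda(x)=\varrho+(1-\varrho)x/4$. Choose a rational $p\in(0,q^{-2})$ so
small that all the functions
$\Lambda_j=(\Lambda-p\,\Lambda\circ\psi_j)/(1-p)$ are interior.

\emph{Reading the digits.} For $1\leq i\leq m$, let $g_i$ be the $1$-periodic
piecewise linear function that equals $1$ at $2i/B$ and $(2i+1)/B$, and $0$ at
the other points of $\frac1B\Z$ in $[0,1)$. If $x\in[0,1)$ has only even
digits, then $g_i(B^nx)$ is $1$ if the $(n+1)$-st digit of $x$ is $2i$, and
$0$ otherwise. Put $H_0=0$ and
\[
H_j(x)=\sum_{1\leq i<j}\ \sum_{n\geq0}\Phi_{ij}(n+1)\,g_i(B^nx).
\]
Each sequence $\Phi_{ij}(n+1)$ is a rational linear combination of sequences
$\binom{n+l}{l}p^{en}$ with $e\geq1$. Let $R_{e,l}=(I-p^eq^2S)^{-l-1}$. For
$g$ as in Lemma~\ref{lem-shift} with rational mean,
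\begin{equation}\label{eq-R}
(R_{e,l}\,g)(x)=\text{a rational constant}
+\sum_{n\geq0}\binom{n+l}{l}p^{en}g(B^nx).
\end{equation}
So, up to a rational constant, $H_j$ is a finite sum of terms
$c\,R_{e,l}(\pm g_i)$ with rational $c>0$.

\emph{Restoring convexity.} The function $E(x)=B^2x^2+\chi(Bx)$ is piecewise
linear, and its slope jumps by $2B$ at every point of $\frac1B\Z$. Hence $E$
and $E\pm g_i$ are convex and belong to $\cC$. Let $U_j$ be the sum above with
$E$ in place of each $\pm g_i$. By Lemma~\ref{lem-cone}, both $U_j$ and
$U_j+H_j$ lie in $\cC$. Therefore $U=\sum_jU_j$ satisfies $U+H_j\in\cC$ for
every $j$.

\emph{Cancelling $U$.} The operators $R_{e,l}$ preserve the rational
polynomials of degree at most two. By \eqref{eq-R}, $U$ is such a polynomial
plus $\sum_{n\geq0}w_n\chi(B^{n+1}x)$, where $w_n$ is a rational combination
of the sequences $\binom{n+l}{l}p^{en}$. Put $w'_n=\sum_{i\geq0}p^iw_{n+i}$,
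and note that $w'_0$ is rational. Let
\[
V(x)=\gamma x^2+\sum_{n\geq0}w'_n\chi(B^{n+1}x).
\]
For $x\in[0,1]$, periodicity gives
\[
V(x)-pV(\psi_j(x))=\gamma x^2-p\gamma\psi_j(x)^2-pw'_0x(1-x)
+\sum_{n\geq0}w_n\chi(B^{n+1}x).
\]
Choose the rational $\gamma$ so that $\gamma(1-p/B^2)+pw'_0$ is the
coefficient of $x^2$ in the polynomial part of $U$. Then
$V-p\,V\circ\psi_j=U+\ell_j$ on $[0,1]$, with $\ell_j$ rational and affine. By
Lemma~\ref{lem-cone}, for a small rational $\delta>0$ all the functions
\[
G_j=\Lambda_j+\delta\,(U+\ell_j+H_j)/(1-p)
\]
are realizable. With $W=\Lambda+\delta V$ we have $W(0)=\varrho$ and
\begin{equation}\label{eq-tele}
(1-p)G_j=W-p\,W\circ\psi_j+\delta H_j\qquad\text{on }[0,1].
\end{equation}

\emph{The game.} At a $\Box$-symbol $M_i$, where $0\leq i\leq m$, the player
chooses $j=0$, or $j=i+1$ if $i<m$. Then with probability $1-p$ the symbol is
replaced by one realizing $G_j$, and with probability $p$ by
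$M_{\max\{i,j\}}[\psi_j]$. The equations for the functions $f_{M_i}$ are those
of a deterministic control problem with discount $p$. Hence $\val(M_0)$ is the
supremum, over all admissible sequences $j_1,j_2,\dots$, of
\[
\sum_{t\geq1}p^{t-1}(1-p)G_{j_t}(x_{t-1})
=\varrho+\delta\sum_{t\geq1}p^{t-1}H_{j_t}(x_{t-1}).
\]
Here $x_0=0$ and $x_t=\psi_{j_t}(x_{t-1})$, and the equality follows by
telescoping \eqref{eq-tele}. If each $j=1,\dots,m$ is chosen at time $t_j$,
then $H_j(x_{t_j-1})=\sum_{i<j}\Phi_{ij}(t_j-t_i)$, and the payoff is
$\varrho+\delta\Pi(t)/p$. The payoff of any other admissible sequence is a
limit of such payoffs, obtained by placing the missing marks later and later.
The zero sequence has payoff $\varrho$. Now apply Proposition~\ref{prop-dio}.
\end{proof}

\begin{theorem}\label{thm-undec}
Fix a rational $\varrho\in(0,1)$.
\begin{enumerate}
\item[(1)] For games with $\Gamma_\Diamond=\emptyset$, the problem whether
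  $\Box$ can guarantee a probability ${>}\varrho$ is $\Sigma^0_1$-complete.
\item[(2)] For games with $\Gamma_\Box=\emptyset$, the problem whether $\Box$
  can guarantee a probability ${\geq}\varrho$ is $\Pi^0_1$-complete.
\item[(3)] In both classes, and for general stochastic BPA games, the problem
  whether $\val(\alpha)=\varrho$ is $\Pi^0_1$-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions in (1) and (2) say that $\val(\alpha)>\varrho$ and
$\val(\alpha)\geq\varrho$, respectively. So all upper bounds follow from
Theorem~\ref{thm-approx}. Proposition~\ref{prop-game} gives hardness when
$\Gamma_\Diamond=\emptyset$.

For $\Gamma_\Box=\emptyset$, take the game of Proposition~\ref{prop-game} for
$1-\varrho$, give all choices to $\Diamond$, and exchange $\top$ with $\bot$.
The functions $1-f_X(1-y)$ solve the equations of the new game. Once the
functions of $\top$ and $\bot$ are fixed, these equations have only one
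solution, because every other recursion in the construction is discounted.
Hence the configuration $M_0\top$ of the new game has value
$1-f_{M_0}(0)\leq\varrho$. Equality holds if and only if $Q$ has no zero in
positive integers.
\end{proof}

\section{Proofs of Sections~\ref{sec-ls}--\ref{sec-undec}}\label{sec-proofs}

\subsection{A Proof of Proposition~\ref{prop-limit}}\label{sec-pf-ls}

\begin{lemma}\label{lem-U}
If Steps~1 and~2 change nothing, then $U=A_1\setminus A_2$ is closed, its
$\Box$-exits lie in $A_2$, and its $\Diamond$-exits lie outside $A_1$.
\end{lemma}
\begin{proof}
Let $X\in U$. It entered $A_1$ in Step~2, when $\Diamond$ won $(X,1)$, and all
other positions won by $\Diamond$ were recorded at the same time. At present,
$\Diamond$ does not win $(X,2)$. In particular $X$ is not a target symbol, and
we have these cases.
\begin{itemize}
\item A $\bigcirc$-symbol has all successors in $A_1$, and none in $A_2$ by
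  Step~1.
\item A $\Box$-symbol has all successors in $A_1$, but not all in $A_2$.
\item A $\Diamond$-symbol has some successor in $A_1$, and none in $A_2$.
\item For $X\to YZ$, player $\Diamond$ did not win $(X,1)$ by option (i) or
  (iii), since the same option would now win $(X,2)$. So $Y,Z\in A_1$.
  Moreover $Y,Z\notin A_2$, as otherwise option (i) or (ii) would win
  $(X,2)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}
The procedure maintains $A_m\subseteq\cA_m$.
\end{lemma}
\begin{proof}
This is clear for Step~1. For Step~3, choose $v<1$ with $f_Y(1)\leq v$ for all
$Y\in A_2$. Lemmas~\ref{lem-U} and~\ref{lem-closed}(a), with $u=f$ and $b=1$,
give $f_X(1)\leq v+\tau^U_X(1-v)$. This is less than $1$ if $\tau^U_X<1$.

For Step~2, fix a positional winning strategy of $\Diamond$, and consider the
paths in the winning region of $\Diamond$ that follow it. Every cycle with an
increment contains a reset. So a path without resets has at most $n=|\Gamma|$
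increments. For a winning position $(X,0)$, let $r(X)\leq n$ be the largest
number of increments on such a path ending in $(X,0)$. Along a move within
mode $0$ that is not a reset, $r$ does not decrease. It increases if the move
is an increment.

Choose $y_0<1$ with $f_Z(1)\leq y_0$ for $Z\in A_2$ and $f_Z(y_0)\leq y_0$ for
$Z\in A_1$. By (L1), $f_Z(y)\leq y$ for all $Z\in A_1$ and $y\geq y_0$. Let
$y_{i+1}$ be the maximum of $y_i$ and the numbers $f_Z(y_i)$ with $Z\in A_0$.
By (L3), $v=y_{n+1}<1$. Give the winning positions $(X,0)$, $(X,1)$ and
$(X,2)$ the thresholds $y_{r(X)}$, $v$ and $1$, respectively. Let $u'$ be the
cap of $f$ at level $v$ that uses the largest threshold of each symbol. We
check that $F(u')_X(z)\leq v$ for each winning $(X,m)$ with threshold $z$.
\begin{itemize}
\item If $X\in A_m$, then already $f_X(z)\leq v$. The remaining cases assume
  $X\notin A_m$.
\item For a pop symbol, $m<2$ and so $z\leq v$.
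\item For a $\Box$- or $\bigcirc$-symbol, all positions $(Y,m)$ for successors
  $Y$ are winning and have thresholds at least $z$. For a $\Diamond$-symbol
  this holds for the chosen successor.
\item Let $X\to YZ$. Under option (i), $u'_Y\leq v$ everywhere. Under option
  (ii), $u'_Z(z)\leq v$ and $u'_Y(v)\leq v$. Under option (iii), $f_Z(z)$ is
  at most $y_0$ for a reset, at most $y_{r(X)+1}$ for an increment, and at
  most $y_{r(X)}$ otherwise. In each case $f_Z(z)\leq y_{r(Y)}$, so
  $u'_Y(u'_Z(z))\leq v$.
\end{itemize}
Thus $u'$ is a supersolution. Hence $f_X(z)\leq v$, which gives $X\in\cA_m$.
\end{proof}

It remains to prove $\cA_m\subseteq A_m$ for the final sets. Let $a$ be the
minimum of $1$ and the following numbers:
\begin{itemize}
\item $f_X(0)$, for $X\notin A_0$;
\item the least fixed point of $f_X$, for $X\notin A_1$;
\item the greatest fixed point of $f_X$, for $X\notin A_2$.
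\end{itemize}
By (L1), we have
\begin{equation}\label{eq-a}
\begin{aligned}
X\notin A_0&\ \Longrightarrow\ f_X(y)\geq a&&\text{for all }y,\\
X\notin A_1&\ \Longrightarrow\ f_X(y)>y&&\text{for all }y<a,\\
X\notin A_2&\ \Longrightarrow\ f_X(y)\geq\min\{y,a\}&&\text{for all }y.
\end{aligned}
\end{equation}
If $a=1$ we are done, so suppose $a<1$. Put $I_0=[0,a]$, $I_1=\{a\}$ and
$I_2=(a,1]$. Call $(X,m)$ \emph{good} if $f_X(y)\leq a$ for some $y\in I_m$,
and let $y(X,m)$ be the largest such $y$.

We claim that $\Diamond$ wins from every good position by staying in good
positions. Let $(X,m)$ be good, with $X\notin A_m$ and $y=y(X,m)$. Then $X$ is
not a target symbol, and if it is a pop symbol then $m<2$. The other cases are
as follows.
\begin{itemize}
\item For a $\Box$-symbol, all successors have $f_Y(y)\leq a$. For a
  $\Diamond$-symbol some successor does, and $\Diamond$ picks it.
\item Let $X$ be a $\bigcirc$-symbol. By Step~1, its successors lie outside
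  $A_0$ if $m=0$, and outside $A_2$ if $m\geq1$. By \eqref{eq-a} they all have
  $f_Y(y)\geq a$. Their average is at most $a$, so all have $f_Y(y)=a$.
\item Let $X\to YZ$ and $y'=f_Z(y)$, so that $f_Y(y')\leq a$. Player
  $\Diamond$ takes option (i) if $y'>a$, option (ii) if $y'=a$, and option
  (iii) if $y'<a$. In the last case, \eqref{eq-a} shows that $Z\in A_0$, and
  that $Z\in A_2$ if $m\geq1$. So the option is available.
\end{itemize}
Each resulting position is good. Along a move within mode $0$ that is not a
reset, $y(\cdot,0)$ does not decrease, and it increases strictly at an
increment. For option (iii) this follows from the last two lines of
\eqref{eq-a}, and for the other moves it is immediate. Increments occur only
in mode $0$, and this mode can be entered from another mode only by a reset.
Since $y(\cdot,0)$ takes finitely many values, a play with finitely many
resets has finitely many increments. This proves the claim.

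As Step~2 changes nothing, $X\in A_m$ for every good $(X,m)$. Thus
$f_X(0)>a$ for $X\notin A_0$, and $f_X(a)>a$ for $X\notin A_1$. So $a$ must be
the greatest fixed point of $f_{X_0}$ for some $X_0\notin A_2$. Then
$X_0\in A_1$, that is, $X_0\in U$. As Step~3 changes nothing, $\tau^U_X=1$ for
all $X\in U$. By Lemma~\ref{lem-U} and \eqref{eq-a},
Lemma~\ref{lem-closed}(b) applies and gives $f_{X_0}(a')\geq a'$ for some
$a'>a$. Then $f_{X_0}$ has a fixed point larger than $a$, a
contradiction.\qed

\subsection{A Proof of Proposition~\ref{prop-hf}}\label{sec-pf-approx}

We first show that certificates can match $h$ exactly where it has slope one.

\begin{lemma}\label{lem-exact}
Let $y,z\in[0,1]$ and $\xi>0$ satisfy $z\leq y+\xi$. For every symbol $Z_0$
there is a certificate $u$ with $u_{Z_0}(z)\leq h_{Z_0}(y)+\xi$.
\end{lemma}
\begin{proof}
This is clear if $h_{Z_0}(z)<h_{Z_0}(y)+\xi$. Otherwise, by (L1) and (L2),
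$z=y+\xi$ and $Z_0$ belongs to the set $N$ of all $X$ such that $h_X$ is the
identity on $[y,z]$. Choose a certificate $u$ with $u_Y(z)\leq z$ whenever
$h_Y(z)<z$. Let $u'$ be its cap on $N$, with level and thresholds all equal to
$z$.

The set $N$ has no target symbols. By (L1) and (L2), it contains all
successors of its push symbols and $\bigcirc$-symbols. A $\Diamond$-symbol of
$N$ has a successor $Y$ with $h_Y(y)=y$, and $Y\in N$ by (L1). A successor $Y$
of a $\Box$-symbol of $N$ has either $h_Y(z)<z$, or $h_Y(z)=z$ and then
$Y\in N$ by (L1). Hence $F(u')_X(z)\leq z$ for all $X\in N$. So $u'$ is a
certificate, and $u'_{Z_0}(z)\leq z=h_{Z_0}(y)+\xi$.
\end{proof}

Suppose that $h_\alpha(0)>f_\alpha(0)$ for some $\alpha$. Put
$\kappa(\alpha)=(f_\alpha(0),h_\alpha(0))$, and let $K\subseteq[0,1]^2$ be the
closure of $\{\kappa(\alpha)\mid\alpha\in\Gamma^*\}$. It is invariant under
the continuous maps $X\cdot(x,y)=(f_X(x),h_X(y))$.

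The convex function $\lambda\mapsto\max_{(x,y)\in K}(y-\lambda x)$ is
differentiable outside a countable set, and where it is differentiable the
maximizer is unique. Fix such a $\lambda>0$, close enough to $1$ that the
maximizer $\omega=(a,b)$ has $b>a$.

For $\kappa=(x,y)\in K$, call $(X,\kappa)$ \emph{tight} if
$X\cdot\kappa=\omega$. Since $f$ and $h$ are fixed points of $F$ and $\omega$
is the unique maximizer, every tight pair has these properties.
\begin{enumerate}
\item[(T1)] $X$ is not a target symbol. If it is a pop symbol, then
  $\kappa=\omega$. If $X\to YZ$, then $(Y,Z\cdot\kappa)$ is tight.
\item[(T2)] If $X$ is a $\bigcirc$-symbol, then $(Y,\kappa)$ is tight for all
  successors $Y$, because $\omega$ is an average of the points $Y\cdot\kappa$.
\item[(T3)] If $X$ is a $\Box$-symbol, each successor has $f_Y(x)\leq a$ and
  $h_Y(y)\leq b$. So either $(Y,\kappa)$ is tight or $h_Y(y)<b$, and the first
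  case occurs for some $Y$.
\item[(T4)] If $X$ is a $\Diamond$-symbol, each successor has $f_Y(x)\geq a$
  and $h_Y(y)\geq b$. So either $(Y,\kappa)$ is tight or $f_Y(x)>a$, and the
  first case occurs for some $Y$.
\end{enumerate}
Let $U$ be the set of symbols that occur in tight pairs. For $X\in U$, let
$y_X$ be the largest second coordinate of a point $\kappa$ with $(X,\kappa)$
tight. It exists by compactness. Call $X$ \emph{soft} if $\omega$ is the only
point attaining it, and put $\kappa_X=\omega$. Otherwise call $X$ \emph{hard},
and let $\kappa_X\neq\omega$ be a point attaining it. Note that
\begin{equation}\label{eq-soft}
\text{if $Y$ is soft, $(Y,(x,y))$ is tight and $(x,y)\neq\omega$, then $y<b$.}
\end{equation}

Consider the finitely many numbers $0$, $y_X$ and $h_Y(y_X)$, for $X\in U$ and
$Y\in\Gamma$. Choose $\xi>0$ so that each of them that is less than $b$ is at
most $b-2\xi$. Put $v=b-\xi$.

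\begin{lemma}\label{lem-soft}
Every $X\in U$ is soft and satisfies $h_X(v)\leq v$. In every tight pair, the
point is $\omega$.
\end{lemma}
\begin{proof}
Let $z_X=v$ for soft $X$, and $z_X=\min\{1,y_X+\xi\}$ for hard $X$. By
Lemma~\ref{lem-exact}, there is a certificate $u$ with
\begin{equation}\label{eq-u}
u_Y(z_X)\leq h_Y(y_X)+\xi\qquad\text{for all }X\in U,\ Y\in\Gamma.
\end{equation}
Let $u'$ be its cap on $U$, at level $v$ with thresholds $z_X$. We show that
$F(u')_X(z_X)\leq v$ for all $X\in U$.

First, if $(Y,\kappa_X)$ is tight, then $z_X\leq z_Y$ and hence
$u'_Y(z_X)\leq v$. For hard $Y$ this follows from $y_X\leq y_Y$. It is trivial
if both symbols are soft. If $Y$ is soft and $X$ is hard, then $y_X<b$ by
\eqref{eq-soft}, so $z_X\leq y_X+\xi\leq v$.

By (T2) and (T4), this settles $\bigcirc$- and $\Diamond$-symbols. For a
$\Box$-symbol, the remaining successors have $h_Y(y_X)<b$, so
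$u_Y(z_X)\leq v$ by \eqref{eq-u}. A pop symbol is soft by (T1), so $z_X=v$.

Finally, let $X\to YZ$ and $\kappa'=Z\cdot\kappa_X$. The pair $(Y,\kappa')$ is
tight, and it suffices to show $u'_Z(z_X)\leq z_Y$. If $\kappa'=\omega$, then
$(Z,\kappa_X)$ is tight and $y_Y\geq b$, so $u'_Z(z_X)\leq v\leq z_Y$. If
$\kappa'\neq\omega$, then $h_Z(y_X)\leq y_Y$, and $h_Z(y_X)<b$ when $Y$ is
soft, by \eqref{eq-soft}. For hard and soft $Y$ alike, \eqref{eq-u} gives
$u_Z(z_X)\leq z_Y$.

So $u'$ is a certificate, and $h_X(z_X)\leq v$ for all $X\in U$. A hard $X$
would have $h_X(z_X)\geq h_X(y_X)=b>v$. Hence every $X\in U$ is soft and
$h_X(v)\leq v$. By (L1), $h_X(y)\leq\max\{y,v\}$ for all $y$. So in a tight
pair the second coordinate is at least $b$, and \eqref{eq-soft} shows that the
point is $\omega$.
\end{proof}

By Lemma~\ref{lem-soft} and (T1)--(T4), the set $U$ is closed. Its
$\Box$-exits have $h_Y(b)\leq b-2\xi<v$, and its $\Diamond$-exits have
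$f_Y(a)>a$. Take a certificate $u$ with $u_Y(b)\leq v$ for all $\Box$-exits.
Lemma~\ref{lem-closed}(a) produces another certificate, which shows that
$b=h_X(b)\leq v+\tau^U_X\xi$ for $X\in U$. Thus $\tau^U_X=1$ for all $X\in U$,
and Lemma~\ref{lem-closed}(b) provides $a'>a$ with $f_X(a')\geq a'$. By (L1),
\begin{equation}\label{eq-nogain}
f_X(x)\geq x\quad\text{and}\quad h_X(y)\leq y
\qquad\text{whenever }X\in U,\ x\leq a',\ y\geq v.
\end{equation}

Now let $d(x,y)=(b-\lambda a)-(y-\lambda x)$. On $K$ this function is
nonnegative and vanishes only at $\omega$. In particular $d(\kappa(\eps))>0$.
For each large $n$, take a shortest configuration $X_n\beta_n$ with
$d(\kappa(X_n\beta_n))<1/n$. Then $d(\kappa(\beta_n))\geq1/n$. Pass to a
subsequence on which $X_n=X$ is constant and $\kappa(\beta_n)$ converges to
some $\kappa$. The pair $(X,\kappa)$ is tight, so $X\in U$ and
$\kappa=\omega$. For large $n$ in the subsequence, \eqref{eq-nogain} therefore
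gives $d(\kappa(X\beta_n))\geq d(\kappa(\beta_n))\geq1/n$, a
contradiction.\qed

\subsection{A Proof of Proposition~\ref{prop-dio}}\label{sec-pf-dio}

Let $D=\max\{1,2\deg Q\}$ and $L=18D$. The marks are the points of
$C=\{0,\dots,L\}^k$ in lexicographic order, so $m=(L+1)^k$. A \emph{placement}
is a strictly increasing map $t$ from $C$ to the positive integers. We define
$\Pi$ as a reward minus penalties. The penalties force $t$ to be affine, and
the reward then evaluates $Q$.

\emph{Penalties.} A \emph{triple} is a sequence
$(a,b,c)=(\theta,\theta+2w,\theta+3w)$ of points of $C$, where $w\in\Z^k$ is
lexicographically positive. It is \emph{satisfied} if
$t(b)-t(a)=2(t(c)-t(b))$. Put
\[
e_1=t(b)+2(t(b)-t(a)),\qquad e_2=t(c)+3(t(c)-t(b)).
\]
The \emph{penalty} of the triple is
\[
(p^{e_1/2}-p^{e_2/2})^2=p^{e_1}+p^{e_2}-2p^{t(c)+(t(c)-t(a))}.
\]
Each term on the right has the form allowed in $\Pi$. The difference
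$e_2-e_1$ is even, and it is zero exactly when the triple is satisfied. So the
penalty is zero for a satisfied triple, and at least
$p^{\min\{e_1,e_2\}}/4$ otherwise.

\begin{lemma}\label{lem-affine}
A placement is affine if and only if all triples are satisfied.
\end{lemma}
\begin{proof}
An affine placement clearly satisfies all triples. Conversely, consider $L+1$
equally spaced points of $C$ on a line. The consecutive differences $d_j$ of
$t$ along it satisfy $d_j+d_{j+1}=2d_{j+2}$, so $d_j=c_0+c_1(-1/2)^j$. The
triple with indices $0,4,6$ gives $5c_1/8=c_1/16$. Hence $c_1=0$, and $t$ is
affine on the line.

Applying this to the lines parallel to the axes shows that $t$ agrees on $C$
with a polynomial of degree at most one in each variable. Applying it to the
lines $\theta_i=\theta_j$, with all other coordinates fixed, shows that every
mixed second derivative of this polynomial vanishes.
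\end{proof}

Let $\mathbf1=(1,\dots,1)$. Consider the marks $o=0$, $a_0=8D\mathbf1$,
$b_0=12D\mathbf1$ and $z=18D\mathbf1$, and put $N=t(b_0)-t(a_0)$.

\begin{lemma}\label{lem-pen}
If $t$ is not affine, then some penalty is at least $p^{t(b_0)+11N}/4$.
\end{lemma}
\begin{proof}
The triple $(o,a_0,b_0)$ has $e_2=t(b_0)+3N$, so we may assume that it is
satisfied. Then $t(b_0)-t(o)=3N$, and the triple $(o,b_0,z)$ has
$e_1=t(b_0)+6N$. We may assume that it is satisfied too. Then
$t(z)=t(b_0)+3N/2$ and $t(z)-t(o)=9N/2$. Since $o$ and $z$ are the first and
the last mark, every triple has $e_1\leq t(z)+9N\leq t(b_0)+11N$. By
Lemma~\ref{lem-affine}, some triple is not satisfied.
\end{proof}

\emph{The reward.} An affine placement has the form
$t(\theta)=t(0)+u\cdot\theta$ with $u\in\Z^k$. Such a map is increasing if and
only if all the numbers $x_i(u)=u_i-L\sum_{j>i}u_j$ are positive. The map
$u\mapsto x(u)$ is a bijection of $\Z^k$. So $Q$ has a zero in positive
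integers if and only if the polynomial
\[
R(u)=1-2Q(x(u))^2
\]
is positive for some affine placement.

Let $\mathcal W=\{L\}\times\{0,\dots,D\}^{k-1}$. For $d\leq D$, interpolation
in $w_2,\dots,w_k$ shows that every monomial of degree $d$ in $u$ is a
rational linear combination of the powers $(u\cdot w)^d$ with
$w\in\mathcal W$. Since $\deg R\leq D$, we can compute rational polynomials
$P_w$ in one variable with $R(u)=\sum_{w\in\mathcal W}P_w(u\cdot w)$.

Put $\Omega=(13L,13D,\dots,13D)$. For $w\in\mathcal W$, the points
$\theta_w=\Omega-13w$ and $\theta'_w=\Omega-12w$ lie in $C$, and their first
coordinates are $0$ and $L$. Hence $\theta_w$ precedes $a_0$, and $\theta'_w$
follows $b_0$. In particular, $n_w=t(\theta'_w)-t(\theta_w)\geq N$. Choose a
rational $\eta>0$ with $\eta\sum_w\sup_{n\geq1}2^{-n}|P_w(n)|\leq1/4$, and
define
\[
\Pi(t)=\eta\sum_{w\in\mathcal W}p^{t(\theta'_w)+12n_w}P_w(n_w)
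-(\text{the sum of all penalties}).
\]
This has the required form, with polynomials that do not depend on $p$.

If $t$ is not affine, the first sum, including its factor $\eta$, is at most
$p^{t(b_0)+11N}/4$. So $\Pi(t)\leq0$ by Lemma~\ref{lem-pen}. If $t$ is affine,
all penalties vanish and $n_w=u\cdot w$. Moreover, every exponent
$t(\theta'_w)+12n_w$ equals $t(0)+u\cdot\Omega$. Hence
$\Pi(t)=\eta\,p^{t(0)+u\cdot\Omega}R(u)$, which is positive exactly when
$Q(x(u))=0$.\qed

\section{Conclusions}

In stochastic BPA games, almost-sure and limit-sure reachability are solvable
in polynomial time. Comparing the value exactly with an intermediate threshold
is undecidable, while approximating it is possible. Two questions remain open.
The termination of our approximation algorithm rests on compactness, so we
obtain no explicit bound on its running time. Also, each one-player class is
treated in Theorem~\ref{thm-undec} for only one of the two constraints. We do
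not know whether $\val(\alpha)\geq\varrho$ is decidable when
$\Gamma_\Diamond=\emptyset$, or whether $\val(\alpha)>\varrho$ is decidable
when $\Gamma_\Box=\emptyset$.

\end{document}
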